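\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Dens}{\mathrm{Dens}}
\newcommand{\cDiff}{\overline{\mathrm{Diff}}(M)}
\newcommand{\cDens}{\overline{\mathrm{Dens}}(M)}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Degenerate densities and global flows]{Geometry of degenerate densities, the Euler characteristic and global flows of homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The square root of the Jacobian identifies the space of densities on a closed manifold $M$, with its $\dot H^1$-metric, with the positive part of a Hilbert sphere. We extend this correspondence to densities with zeros. Every smooth nonnegative density is the Jacobian of a smooth limit of diffeomorphisms, which can be taken to be a homeomorphism if the density is positive almost everywhere. The limit can be chosen to depend smoothly on the density, for all densities at once, if and only if $\chi(M)=0$.

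Furthermore, on any $M$ every geodesic lifts to a periodic $C^1$ flow which is smooth outside $|\chi(M)|$ points per period and is a homeomorphism whenever its Jacobian is positive almost everywhere. This answers a question of Khesin, Lenells, Misio\l ek and Preston. On a surface, a geodesic with Morse initial data has a global smooth lift if and only if the genus is at most one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Following Arnold \cite{A}, many equations of continuum mechanics are studied as geodesic equations of right-invariant metrics on diffeomorphism groups. A solution is then a motion of the underlying manifold, and when it breaks down one may ask whether the motion can go on. This paper treats that question for the metric
\begin{equation}\label{metric}
\langle\!\langle u,v\rangle\!\rangle=\frac14\int_M\diver u\cdot\diver v\,d\mu
\end{equation}
on a closed $n$-dimensional manifold $M$ with volume form $\mu$.

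The main theorem of Khesin, Lenells, Misio\l ek and Preston \cite[Theorem 3.1]{KLMP} says that $\Phi(\eta)=\sqrt{\Jac\eta}$ is an isometry from $\Dens(M)=\Diff(M)/\Diff_\mu(M)$ onto the set of strictly positive functions on a sphere in $L^2(M,d\mu)$. The geodesic equation
\begin{equation}\label{EA}
\rho_t+u\cdot\nabla\rho+\tfrac12\rho^2=-\frac{\int_M\rho^2\,d\mu}{2\mu(M)},\qquad \rho=\diver u,
\end{equation}
is a multidimensional Hunter--Saxton equation, and its solutions trace out great circles. Every great circle leaves the positive part of the sphere, and at that moment the correspondence with diffeomorphisms ends. In \cite[Section 6.2]{KLMP} the authors ask for an extension of Moser's construction \cite{Moser} that gives a global flow of homeomorphisms.

We first extend the correspondence itself. Let $\cDiff$ and $\cDens$ be the $C^\infty$ closures of the identity component of $\Diff(M)$ and of $\Dens(M)$. We show that
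\[
\Jac:\cDiff\to\cDens
\]
is onto and has smooth local sections, and that each density which is positive almost everywhere is the Jacobian of a smooth homeomorphism (Theorem \ref{single}). Over $\Dens(M)$ a global section exists on every manifold. Over the closure there is an obstruction: \emph{a global section exists if and only if $\chi(M)=0$} (Theorem \ref{section}). When $\chi(M)=0$, for example in all odd dimensions, the inverse of $\Phi$ thus extends smoothly to all smooth functions on the sphere and still preserves lengths.

We then turn to flows, with no restriction on $M$ or on the smooth initial data. \emph{Every great circle through the constant function lifts to a periodic flow of class $C^{1,2/n}$, which is $C^\infty$ outside $|\chi(M)|$ points of space-time per period, and is a homeomorphism at every time when its Jacobian is positive almost everywhere} (Theorem \ref{flow}). At most countably many times are excluded. None is excluded if the level sets of $\diver u_0$ have measure zero, as they do for Morse or real analytic data. The flow yields a global conservative weak solution of \eqref{EA}.

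One might hope for a $C^\infty$ flow which is a homeomorphism unless its Jacobian vanishes on an open set. This fails for two independent reasons. On a surface, a geodesic with Morse data has a smooth lift through a full period only if the genus is $0$ or $1$, and then it does have one (Theorem \ref{surfaces}). On every $M$ of dimension at least two there are densities with nowhere dense zero sets, of arbitrarily small measure, which are not Jacobians of Lipschitz homeomorphisms (Proposition \ref{cheese}). For even $n\ge4$ and $\chi(M)\neq0$ we show that the exponent $2/n$ is optimal among lifts with the rank properties of ours, but we do not decide which geodesics have a $C^\infty$ lift of some other kind.

For positive densities the spherical geometry goes back to Friedrich \cite{Fr}, and for the circle to Lenells \cite{L1}. Modin \cite{Mo} found canonical lifts of geodesics before blowup; see \cite{KMM} for a survey. Flows past blowup were constructed on the circle, where the Jacobian determines the map up to rotation, by Lenells \cite{L2}, and for related systems in \cite{Wu,Mai}. In higher dimensions, single maps with a Jacobian that may vanish or change sign were obtained by Gromov and Eliashberg \cite{GE} and by Cupini, Dacorogna and Kneuss \cite{CDK}. The latter work, on a ball, gives a homeomorphism when the Jacobian is nonnegative with countable zero set; see also \cite{CsDK}. This does not cover our geodesics, whose zero sets typically are hypersurfaces. Cardona and Miranda \cite{CM} classify forms with transverse zeros, which change sign. Fathi's parametric Oxtoby--Ulam theorem \cite{Fa} does provide continuous families of homeomorphisms for measures with the same null sets as $\mu$, but without differentiability in space or time, and hence without a velocity field.

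Throughout, $M$ is connected, oriented and Riemannian, $n\ge2$, and smooth means $C^\infty$. A map between sets of smooth functions or maps is called smooth if it is continuous in the $C^\infty$ topologies and takes smooth finite-dimensional families to smooth families.

Section \ref{background} recalls the great circles and proves a lemma on the rank of degenerate maps. Section \ref{moser} adapts Moser's method to densities with zeros. Section \ref{closure} treats the closure of the space of densities and Section \ref{global} the global flows. Section \ref{sharp} contains the obstructions.

\section{Geometric background}\label{background}

\subsection{Densities and great circles}
We define $\Jac\eta$ by $\eta^*\mu=(\Jac\eta)\mu$ and regard densities as functions:
\[
\cDens=\Big\{\varphi\in C^\infty(M):\ \varphi\ge0,\ \int_M\varphi\,d\mu=\mu(M)\Big\}.
\]
The space $\Dens(M)$ consists of those $\varphi$ which are strictly positive. Let $S^\infty$ be the set of smooth $f$ with $\int f^2d\mu=\mu(M)$. We write $e$ for the identity map, and call a set null if it has measure zero.

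Let $\rho_0=\diver u_0$ be smooth and not identically zero. After rescaling time we may assume $\int\rho_0^2\,d\mu=4\mu(M)$. The corresponding great circle \cite[Section 5.1]{KLMP} is
\begin{equation}\label{circle}
f(t,x)=\cos t+\tfrac12\rho_0(x)\sin t=\frac{\sin(T(x)-t)}{\sin T(x)},
\end{equation}
where $T:M\to(0,\pi)$ is the nonconstant smooth function with $\cot T=-\rho_0/2$. The densities $\varphi_t=f(t,\cdot)^2$ have period $\pi$, and for $0\le t\le\pi$ the zero set of $\varphi_t$ is
\[
Z_t=\{T=t\}.
\]
Classical solutions break down at time $\min T$. A \emph{lift} of the geodesic is a $C^1$ map $(t,x)\mapsto\eta_t(x)\in M$ with $\Jac\eta_t=\varphi_t$.

\subsection{Maps with nonnegative Jacobian}
A $C^1$ map $\eta:M\to M$ with Jacobian $\varphi\in\cDens$ has degree one. Hence
\begin{equation}\label{change}
\int_M(\zeta\circ\eta)\,\varphi\,d\mu=\int_M\zeta\,d\mu
\end{equation}
for all bounded Borel $\zeta$. Moreover, $\eta$ is injective on $\{\varphi>0\}$, since otherwise some regular value would have two preimages, both counted positively.

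\begin{lemma}\label{rank}
Let $\eta$ be a $C^2$ map with Jacobian $\varphi\in\cDens$, and let $\varphi(p)=0$. If the Hessian $H$ of $\varphi$ at $p$ does not vanish identically on $E=\ker D\eta(p)$, then $\dim E=1$.
\end{lemma}

\begin{proof}
The function $\varphi$ vanishes at $p$ to order at least $\dim E$, so we need only exclude $\dim E=2$. In that case take coordinates $y=(y',y'')\in\R^{n-2}\times\R^2$ at $p$, and coordinates at $\eta(p)$, in which $\eta=(\eta',\eta'')$ has linear part $(y',0)$. As $\epsilon\to0$ the maps
\[
y\mapsto\big(\epsilon^{-1}\eta'(\epsilon y),\,\epsilon^{-2}\eta''(\epsilon y)\big)
\]
converge locally in $C^1$ to $F(y)=(y',Q(y))$, with $Q$ homogeneous quadratic. The determinant $\det DF(y)$ is a nonzero multiple of $H(y,y)$. Choose $y\in E$ with $H(y,y)\ne0$. Then $F(y)=F(-y)$ and both points are regular. For small $\epsilon$ the rescaled map also takes this value at two regular points, which contradicts injectivity on $\{\varphi>0\}$.
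\end{proof}

\section{Moser's construction for densities with zeros}\label{moser}

\subsection{Transport along a vector field}
By an \emph{arc} of a vector field we mean a nonconstant segment of one of its orbits. The next lemma is Moser's flow \cite{Moser} with its time reparametrized, so that one never divides by $\varphi$.

\begin{lemma}\label{transport}
Let $\varphi\ge0$ be smooth and let $X$ be a smooth vector field with $\psi:=\varphi-\diver X>0$. Let $\gamma_r$ be the flow of $X$, put $J_r=\Jac\gamma_r$, and let $\Omega$ be the open set of points whose forward orbit meets $\{\varphi>0\}$. Then
\begin{equation}\label{tau}
\int_0^{\tau(x)}\psi(\gamma_rx)J_r(x)\,dr=1,\qquad P(x)=\gamma_{\tau(x)}(x)
\end{equation}
defines a map $P:\Omega\to M$, smooth in $x$ and in $(\varphi,X)$, with $P^*(\psi\mu)=\varphi\mu$ and $\dim\ker DP\le1$.

If no arc of $X$ lies in $\{\varphi=0\}$, then $M\setminus\Omega$ consists of zeros of $X$, and $P$, extended by the identity on this set, is injective.
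\end{lemma}

\begin{proof}
From $\partial_rJ_r=(\diver X\circ\gamma_r)J_r$ we get
\begin{equation}\label{balance}
\int_0^\tau(\psi\circ\gamma_r)J_r\,dr=1-J_\tau+\int_0^\tau(\varphi\circ\gamma_r)J_r\,dr .
\end{equation}
Fix $x\in\Omega$. If the left side stays bounded as $\tau\to\infty$, then $\liminf J_\tau=0$, and the limit is $1+\int_0^\infty(\varphi\circ\gamma_r)J_r\,dr>1$. So \eqref{tau} always has a unique solution. It is smooth by the implicit function theorem.

We have $DP=D\gamma_\tau\circ(I+X\otimes d\tau)$. Thus the kernel is at most one-dimensional and $\Jac P=J_\tau(1+X\tau)$. Applying \eqref{tau} at $\gamma_sx$ gives
\[
\int_s^{s+\tau(\gamma_sx)}\psi(\gamma_rx)J_r(x)\,dr=J_s(x),
\]
and differentiating at $s=0$ yields
\[
(\psi\circ P)\,J_\tau\,(1+X\tau)=\psi+\diver X=\varphi .
\]
This is the formula for the pullback.

Suppose no arc lies in $\{\varphi=0\}$. Then $\Omega$ contains all nonconstant orbits. The map $P$ preserves each of them and acts on its time parameter by $s\mapsto s+\tau(\gamma_sx)$. The derivative of this function is a positive multiple of $\varphi(\gamma_sx)$, so it is strictly increasing. On a closed orbit it also commutes with translation by the period. Hence $P$ is injective on every orbit.
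\end{proof}

For $\psi\in\Dens(M)$, apply the lemma to the pair $(\psi,\nabla\Delta^{-1}(\psi-1))$. It gives a diffeomorphism $m_\psi$, smooth in $\psi$, with $\Jac m_\psi=\psi$ and $m_1=e$.

Call $(\varphi,X)$ \emph{admissible} if $\varphi\in\cDens$, $\diver X<\varphi$ and $\Omega=M$. By compactness of $M$, admissibility is stable under perturbations that are $C^0$-small in $\varphi\in\cDens$ and $C^1$-small in $X$. For an admissible pair we set
\begin{equation}\label{eta}
\eta[\varphi,X]=m_\psi\circ P,\qquad\text{so that}\qquad\Jac\eta[\varphi,X]=\varphi .
\end{equation}
The maps $\eta[(1-\epsilon)\varphi+\epsilon,(1-\epsilon)X]$, $0<\epsilon\le1$, are diffeomorphisms. They equal $e$ at $\epsilon=1$ and tend to $\eta[\varphi,X]$ as $\epsilon\to0$. Therefore $\eta[\varphi,X]\in\cDiff$.

The inequality $\diver X<\varphi$ can be arranged by rescaling the field. We use an escape function, as in \cite[Section 6.4]{DH}.

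\begin{lemma}\label{multiplier}
Let $\varphi\in\cDens$ have zero set $Z$, let $Y$ be a smooth vector field, and let $F\subset Z$ be a finite set of zeros of $Y$ at which $\diver Y<0$. Suppose that the forward orbit of every point of $Z\setminus F$ leaves $Z$. Then there is a smooth $h>0$, constant near each point of $F$, with $\diver(hY)<\varphi$ on $M$.
\end{lemma}

\begin{proof}
Let $x\in Z\setminus F$. An embedded arc runs from $x$ to some point $x'\notin Z$. Enclose it in a thin flow box with coordinates $(s,y)$ and $Y=\partial_s$. Let $\ell_x=a(s)b(y)$ be compactly supported in the box, where $b\ge0$ is positive on the arc, $a'>0$ at $x$, and $a'\ge0$ except near $x'$, where the box misses $Z$. Then $Y\ell_x\ge0$ on $Z$ and $Y\ell_x(x)>0$.

A finite sum $\ell$ of such functions vanishes near $F$, has $Y\ell\ge0$ on $Z$, and has $Y\ell>0$ on the compact set $Z\cap\{\diver Y\ge0\}$. For large $\lambda$,
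\[
\diver(e^{-\lambda\ell}Y)=e^{-\lambda\ell}(\diver Y-\lambda Y\ell)
\]
is negative on $Z$, hence on a neighbourhood of $Z$. Outside that neighbourhood $\varphi$ has a positive lower bound. Take $h=\epsilon e^{-\lambda\ell}$ with $\epsilon$ small.
\end{proof}

\subsection{Orbits and null sets}
To obtain homeomorphisms we need a field with no arc in the zero set. Fubini's theorem controls almost every orbit, whereas we must control all orbits and all null level sets at once. The argument below belongs to the line of work on packing curves and on maximal averages over curves begun by Marstrand \cite{Mar} and Bourgain \cite{Bo}; see \cite{Z} for recent sharp bounds in the plane. The form we need has a direct proof.

Put $d=n-1$ and $p=12d+9$. Let $\mathcal A$ be the space of polynomial maps $\R\to\R^d$ of degree less than $2p$.

\begin{lemma}\label{curves}
Let $I$ be a compact interval, $Q\subset\R^d$ a closed cube and $b:I\times Q\to\R^d$ a Lipschitz map. Let $T$ be a continuous function on a bounded open set $R\subset\R\times\R^d$. For almost every $a\in\mathcal A$, none of the curves
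\[
\Gamma_{a,y}=\{(s,b(s,y)+a(s)):s\in I\},\qquad y\in Q,
\]
lies in a null level set of $T$.
\end{lemma}

\begin{proof}
Give $a$ independent standard Gaussian coefficients. Let $\theta$ be a Schwartz function on $\R^d$ whose Fourier transform has compact support and equals $1$ near $0$. Put $\theta_k=2^{kd}\theta(2^k\,\cdot)$ and $\omega_k=\theta_{k+1}-\theta_k$. For a Borel function $F(s,z)$ with $|F|\le1$ let $F_k=F*\omega_k$, with convolution in $z$, so that $|F_k|\le C$. For an interval $I'\subset I$ put
\[
S_k^{I'}(F,y)=\int_{I'}F_k\big(s,b(s,y)+a(s)\big)\,ds .
\]
We claim that, uniformly in $F$ and $y$,
\begin{equation}\label{prob}
\mathbb P\big(|S_k^I(F,y)|\ge k^{-2}\big)\le C2^{-kp/3}.
\end{equation}

Split $I$ into $k^3$ equal intervals. Each contributes at most $Ck^{-3}$ to $S^I_k$. On the event in \eqref{prob} at least $ck$ of them contribute at least $\frac12k^{-5}$ in absolute value. For large $k$ these include $p$ pairwise nonadjacent intervals $I_1,\dots,I_p$. For any fixed choice of such intervals,
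\[
\mathbb E\prod_{j=1}^p(S_k^{I_j})^2=\int_{I_1^2\times\dots\times I_p^2}\mathbb E\prod_{l=1}^{2p}F_k\big(s_l,b(s_l,y)+a(s_l)\big)\,ds_1\cdots ds_{2p}.
\]
The region where $|s_{2j-1}-s_{2j}|\le2^{-k/2}$ for all $j$ has measure at most $C2^{-kp/2}$.

Outside this region we may assume $|s_1-s_2|>2^{-k/2}$. Let $q$ be the polynomial $\prod_{l\ge2}(s-s_l)$, scaled to have a unit coefficient vector. Then $\delta:=|q(s_1)|\ge c2^{-k/2}k^{-6p}$. Write $a=a'+\zeta q$, where $\zeta$ is a standard Gaussian vector in $\R^d$ independent of $a'$. Only the factor with $l=1$ depends on $\zeta$. Its mean over $\zeta$ is bounded by $\|\omega_k*G_\delta\|_{L^1}$, where $G_\delta$ is the Gaussian density of variance $\delta^2$. Since $\widehat\omega_0$ is supported in an annulus, this norm is at most $C_L(2^k\delta)^{-L}$ for every $L$.

It follows that $\mathbb E\prod_j(S_k^{I_j})^2\le C2^{-kp/2}$. Markov's inequality and a sum over the at most $k^{3p}$ choices of intervals give \eqref{prob}.

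Now let $\mathcal F$ be the family of indicators of the sets $\{c<T<c'\}\subset R$. Each is the difference of indicators of a set $\{T<c'\}$ and a set $\{T\le c\}$. These form two nested families, so $\mathcal F$ has an $\epsilon$-net in $L^1$ with $O(\epsilon^{-2})$ elements. We also have
\[
|S^I_k(F,y)-S^I_k(F',y')|\le C2^{kd}\|F-F'\|_{L^1}+C2^k|y-y'| .
\]
Take a $2^{-k(d+1)}$-net of $\mathcal F$ and a $2^{-2k}$-net of $Q$. There are $O(2^{k(4d+2)})$ pairs, and $p/3=4d+3$. By \eqref{prob} and the Borel--Cantelli lemma, almost every $a$ satisfies
\[
|S_k^I(F,y)|\le2k^{-2}\qquad\text{for all }k\ge k_0(a),\ F\in\mathcal F,\ y\in Q.
\]

Fix such an $a$, and suppose that $\Gamma_{a,y}$ lies in a null level set $\{T=c\}$. The indicator $F$ of $\{|T-c|<\epsilon\}$ equals $1$ near the curve, so $F*\theta_k\to1$ uniformly on it. Telescoping from any $k_1\ge k_0(a)$ gives
\[
|I|\le C2^{k_1d}\|F\|_{L^1}+\sum_{k\ge k_1}2k^{-2}.
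\]
Letting $\epsilon\to0$ and then $k_1\to\infty$ gives a contradiction.
\end{proof}

\begin{proposition}\label{generic}
Let $T\in C(M)$, let $Y$ be a smooth vector field without zeros on a compact set $K$, and let $O\supset K$ be open. There are diffeomorphisms $g$, supported in $O$ and arbitrarily $C^\infty$-close to $e$, with the following property. No arc of $g_*Y$ which meets $K$ lies in a level set of $T$ that is null in a neighbourhood of the arc.
\end{proposition}

\begin{proof}
Choose flow boxes $(-4,4)^n\subset O$, numbered $1,\dots,m$, with coordinates $(s,z)$ and $Y=\partial_s$, whose central parts $(-1,1)^n$ cover $K$. In box $i$ put
\[
g_i(s,z)=\big(s,z+\zeta(s,z)a_i(s)\big),\qquad a_i\in\mathcal A,
\]
where $\zeta$ is a cutoff equal to $1$ on $[-3,3]^n$. Let $g=g_1\circ\dots\circ g_m$, with $(a_1,\dots,a_m)$ in a small ball.

Fix $i$ and write $g=G\circ g_i\circ G'$. The orbits of $G'_*Y$ through $[-2,2]^n$ belong to a smooth family of graphs $z=b(s,y)$ in $[-3,3]^n$. Suppose that an arc of $g_*Y$ meets the central part of box $i$ and lies in a level set that is null near it. Then its image under $G^{-1}$ contains a curve $\Gamma_{a_i,y}$, over an interval $I$ with rational endpoints, which lies in a null level set of the restriction of $T\circ G$ to a rational box $R$.

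When the $a_j$ with $j\ne i$ are fixed, Lemma \ref{curves} shows that this happens only for a null set of $a_i$. The set of exceptional $(a_1,\dots,a_m)$ is a projection of a Borel set, hence measurable. By Fubini's theorem it is null.
\end{proof}

\section{The closure of the space of densities}\label{closure}

\subsection{Lifting a degenerate density}

\begin{theorem}\label{single}
Every $\varphi\in\cDens$ is the Jacobian of a map $\eta\in\cDiff$, which can be chosen to be a homeomorphism if $\varphi>0$ almost everywhere. Moreover, on a $C^0$-neighbourhood of $\varphi$ in $\cDens$ the map $\Jac$ has a smooth right inverse taking $\varphi$ to $\eta$.
\end{theorem}

\begin{proof}
Let $Z$ be the zero set of $\varphi$. Take a Morse function and move its critical points into $\{\varphi>0\}$ by a diffeomorphism. Every forward orbit of its gradient $Y$ converges to a critical point, and so leaves $Z$.

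If $Z$ is null, apply Proposition \ref{generic} with $T=\varphi$, $K=Z$ and $O=\{Y\ne0\}$, and replace $Y$ by $g_*Y$. Then $Y$ has neither zeros nor arcs in $Z$.

In either case Lemma \ref{multiplier} gives an admissible pair $(\varphi,hY)$. Put $\eta=\eta[\varphi,hY]$. When $Z$ is null this map is injective by Lemma \ref{transport}, and having degree one it is a homeomorphism. The local right inverse is $\varphi'\mapsto\eta[\varphi',hY]$.
\end{proof}

\subsection{Global sections and the Euler characteristic}

\begin{theorem}\label{section}
The following are equivalent.
\begin{enumerate}
\item $\chi(M)=0$.
\item There is a smooth map $\sigma:\cDens\to\cDiff$ with $\Jac\sigma(\varphi)=\varphi$ and $\sigma(1)=e$.
\item There is a continuous map $\sigma:\cDens\to C^2(M,M)$ with $\Jac\sigma(\varphi)=\varphi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (3). Assume (3). Take a smooth family $\varphi_p\in\cDens$, $p\in M$, such that $\varphi_p$ is a positive multiple of $\operatorname{dist}(p,\cdot)^2$ near $p$. By Lemma \ref{rank} the kernel of the differential of $\sigma(\varphi_p)$ at $p$ is a line in $T_pM$. It depends continuously on $p$. A closed manifold with a line field has $\chi(M)=0$, which is (1).

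Now assume (1), and let $Y$ be a vector field without zeros, with flow $\gamma_r$. As in Wilson \cite{Wi}, there is a finite union $\Sigma$ of disjoint closed transversal $(n-1)$-discs meeting every forward orbit. Indeed, by compactness finitely many transversal discs meet every forward orbit, and we can make them disjoint one at a time. A short orbit segment meets the discs already treated in finitely many points. So the next disc is covered by finitely many small subdiscs, each of which is moved off the earlier ones by $\gamma_r$ for an interval of small $r>0$. Distinct values of $r$ make the moved subdiscs mutually disjoint.

For distinct small $r_j>0$, $j=1,2,\dots$, the sets $\Sigma_j=\gamma_{r_j}(\Sigma)$ are disjoint, and each meets every forward orbit. Let $B_1,B_2,\dots$ be balls forming a base for the topology of $M$. There is a smooth isotopy $g_\lambda$, $\lambda\ge0$, with
\[
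g_\lambda(\Sigma_j)\subset B_j\qquad\text{for all }\lambda\ge j.
\]
To build it, for $j-1\le\lambda\le j$ shrink each disc of $g_{j-1}(\Sigma_j)$ towards its centre and carry it into $B_j$ along a path, keeping $g_{j-1}(\Sigma_1\cup\dots\cup\Sigma_{j-1})$ fixed. This is possible because the complement of finitely many disjoint discs is connected and dense. Thus for $\lambda\ge j$ every forward orbit of $Y_\lambda=(g_\lambda)_*Y$ meets $B_j$.

Give $\cDens$ the $H^s$ topology for some $s>n/2$. Its open covers admit smooth locally finite partitions of unity, by restriction from a Hilbert space. Let $\{\pi_j\}$ be subordinate to the sets $\{\varphi:\varphi>0\text{ on }\overline B_j\}$, and put $\lambda(\varphi)=\sum_jj\,\pi_j(\varphi)$. For the least $j$ with $\pi_j(\varphi)>0$ we have $\lambda(\varphi)\ge j$. Hence every forward orbit of $Y^\varphi=Y_{\lambda(\varphi)}$ meets $\{\varphi>0\}$.

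For each $\varphi$, Lemma \ref{multiplier} gives $h>0$ with $\diver(hY^\varphi)<\varphi$. The same $h$ works for nearby densities, and the inequality is convex in $h$. On a neighbourhood of $1$ in $\Dens(M)$ we use $h=0$ instead. A second partition of unity produces $h^\varphi$, smooth in $\varphi$, which satisfies the inequality, vanishes for $\varphi=1$, and is positive whenever $\varphi$ has a zero. The pairs $(\varphi,h^\varphi Y^\varphi)$ are admissible, and $\sigma(\varphi)=\eta[\varphi,h^\varphi Y^\varphi]$ proves (2).
\end{proof}

For a smooth curve of maps $\eta_t$ with Jacobians in $\cDens$, the velocity $u$ is defined by $u\circ\eta_t=\dot\eta_t$ on the image of $\{\Jac\eta_t>0\}$. This image is open and has full measure, so \eqref{metric} still assigns a length to the curve.

\begin{corollary}
If $\chi(M)=0$, then $f\mapsto\sigma(f^2)$ is a smooth map from the whole sphere $S^\infty$ to $\cDiff$. It satisfies $\Phi(\sigma(f^2))=|f|$ and preserves the length of every smooth curve.
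\end{corollary}

\begin{proof}
Along a curve $f(t)$ we have $(\diver u)\circ\eta_t=2\dot f/f$ where $f\ne0$. By \eqref{change} the squared speed is $\int_{\{f\ne0\}}\dot f^2d\mu$. For each $x$, the derivative $\dot f$ vanishes at almost every time at which $f$ does. So the squared speed equals $\int_M\dot f^2d\mu$ for almost every $t$.
\end{proof}

\section{Global flows past the blowup time}\label{global}

\subsection{Lifts of great circles}
A single geodesic can be lifted on any manifold. The Euler characteristic now counts the singular points of the lift.

\begin{theorem}\label{flow}
Every geodesic \eqref{circle} has a lift $\eta:(\R/\pi\mathbb Z)\times M\to M$ with $\eta_0=e$ and the following properties.
\begin{enumerate}
\item $\eta$ is of class $C^{1,2/n}$, and is smooth outside a set of $|\chi(M)|$ points.
\item $\eta_t$ is a homeomorphism whenever $Z_t$ is null.
\end{enumerate}
Thus $\eta_t$ is a homeomorphism for all but countably many $t$, and for all $t$ if the level sets of $\diver u_0$ are null.
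\end{theorem}

\begin{proof}
\emph{Step 1: a vector field adapted to $T$.}
Choose an open ball $U$ on which $dT\ne0$, a closed ball $U'\subset U$, and $N=|\chi(M)|$ interior points $p_i$ of $U'$ with distinct values $t_i=T(p_i)$.

If $N>0$ then $n$ is even. In this case let $B=I+S$, where $S$ generates rotation with angular velocity $j$ in the plane $(x_{2j-1},x_{2j})$, $1\le j\le n/2$. Take coordinates centred at $p_i$ in which $\mu=dx$ and $\beta=dT(p_i)$ is nonzero on each of these planes. The eigenvalues of $B$ are distinct, so
\begin{equation}\label{basis}
\beta,\ \beta B,\ \dots,\ \beta B^{n-1}\quad\text{are linearly independent.}
\end{equation}
Choose $v\in\R^n$ so that $1-\beta(v)$ has the sign of $\chi(M)$. Near $p_i$ put
\begin{equation}\label{model}
Y_t(x)=-B\big(x-(t-t_i)v\big),\qquad V(x)=Y_{T(x)}(x).
\end{equation}
So $Y_t$ is a spiral sink moving with velocity $v$.

The linearization of $V$ at $p_i$ is $A=-B(I-v\otimes\beta)$. Its determinant has the sign of $\chi(M)$, so the indices of $V$ at the $p_i$ add up to $\chi(M)$. Modulo the preceding covectors in \eqref{basis} we have $\beta A^j=\pm\beta B^j$ for $j<n$. As $A$ is invertible, $\beta A,\dots,\beta A^n$ are independent. The iterated derivatives of $T$ along $V$ satisfy $V^jT(x)=\beta A^jx+O(|x|^2)$, and therefore
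\begin{equation}\label{finite}
(VT,\dots,V^nT)\ne0\quad\text{on }\overline U_i\setminus\{p_i\}
\end{equation}
for a small ball $U_i$ about $p_i$.

Outside $U'$ let $V$ be the gradient of a Morse function whose critical points lie in the interior of $U'$. By the Poincar\'e--Hopf theorem and Hopf's degree theorem, $V$ extends to $M$ with no zeros other than the $p_i$. Every forward orbit meets $U'$.

Apply Proposition \ref{generic} with $K=M\setminus\bigcup U_i$ and with $O$ the complement of smaller closed balls about the $p_i$, and replace $V$ by $g_*V$. If $g$ is close enough to $e$, then \eqref{finite} persists and $g(U')\subset U$. By \eqref{finite}, no arc contained in $U_i$ lies in a level set of $T$. Since the level sets of $T$ are null in $U$, and every forward orbit meets $U$, we conclude:
\begin{enumerate}
\item[(a)] no arc of $V$ lies in a null level set of $T$;
\item[(b)] no nonconstant forward orbit of $V$ lies in any level set of $T$.
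\end{enumerate}

\emph{Step 2: construction of the flow.}
Extend $Y_t$ to $M$ by
\[
Y_t(x)=V(x)+\sum_i\zeta_i(x)\,(t-T(x))\,Bv,\qquad 0\le t\le\pi,
\]
where $\zeta_i$ is a cutoff near $p_i$ and the $i$-th term is written in the coordinates at $p_i$. This agrees with \eqref{model} near $p_i$, and $Y_t=V$ on $Z_t$. By (b), the only forward orbits of $Y_t$ in $Z_t$ are the sinks $p_i$ at the times $t=t_i$.

For each $t$ with $Z_t\ne\emptyset$, Lemma \ref{multiplier} gives $h>0$ with $\diver(hY_t)<\varphi_t$, and the same $h$ works at nearby times. If $Z_t=\emptyset$ we take $h=0$. A partition of unity in $t$ produces a smooth family $h_t$ such that:
\begin{itemize}
\item $X_t=h_tY_t$ satisfies $\psi_t:=\varphi_t-\diver X_t>0$;
\item $h_t>0$ whenever $Z_t\neq\emptyset$, and $h_t=0$ for $t$ near $0$ and $\pi$;
\item $h_t(x)$ is a positive constant near each $(t_i,p_i)$.
\end{itemize}
Let $P_t$ be the map of Lemma \ref{transport} for $(\varphi_t,X_t)$, completed by $P_{t_i}(p_i)=p_i$, and put $\eta_t=m_{\psi_t}\circ P_t$. This family is $\pi$-periodic with $\eta_0=e$. Outside the points $(t_i,p_i)$ it is smooth and has Jacobian $\varphi_t$. If $Z_t$ is null, then $\eta_t$ is injective by (a) and Lemma \ref{transport}. Both assertions will therefore follow once we show that $P$ is $C^{1,2/n}$ near each $(t_i,p_i)$.

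\emph{Step 3: the singular points.}
Shift time so that $t_i=0$, and put $w=x-tv$ and $\xi=(t,w)$. Near $\xi=0$ we have $X_t=-\epsilon Bw$ for a constant $\epsilon>0$. Since $|e^{-rB}w|=e^{-r}|w|$, forward orbits stay in this region. With $s=\epsilon\tau$ we get $P_t(x)=tv+e^{-sB}w$, and by \eqref{balance} the number $s$ solves
\begin{equation}\label{G}
G(\xi,s):=\int_0^s\varphi_t(tv+e^{-rB}w)\,e^{-nr}\,dr-\epsilon e^{-ns}=0 .
\end{equation}
By \eqref{circle} there is $c>0$ such that, uniformly in $r\ge0$,
\[
f(t,tv+e^{-rB}w)=c\big(\beta(e^{-rB}w)-(1-\beta(v))t\big)+O(|\xi|^2).
\]
The linear term vanishes for all $r\in[0,1]$ only if $\xi=0$. Indeed, by analyticity it then vanishes for all $r$. Letting $r\to\infty$ gives $t=0$, and \eqref{basis} gives $w=0$.

Consequently the integral in \eqref{G} is $O(|\xi|^2)$ for all $s$, and is comparable to $|\xi|^2$ for $s\ge1$. For small $\xi\ne0$ the solution of \eqref{G} therefore satisfies $s\ge1$ and $e^{-ns}\asymp|\xi|^2$. At this solution,
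\[
G_s=(\varphi_t\circ P_t+n\epsilon)e^{-ns}\asymp|\xi|^2,\quad G_\xi=O(|\xi|),\quad G_{\xi\xi}=O(1),
\]
and $G_{s\xi}$ and $G_{ss}$ are $O(|\xi|^2)$. Implicit differentiation gives $|\partial^js|\le C|\xi|^{-j}$ for $j=1,2$. As $\|e^{-sB}\|=e^{-s}\asymp|\xi|^{2/n}$, we obtain
\[
|\partial^j(e^{-sB}w)|\le C|\xi|^{1+2/n-j},\qquad j=0,1,2 .
\]
These bounds imply that $P$ is of class $C^{1,2/n}$.
\end{proof}

\begin{remark}
The flow can be made to continue any given classical solution. Let $\tilde\eta_t$, $0\le t<\min T$, be the flow of that solution. Then $\xi_t=\tilde\eta_t\circ\eta_t^{-1}$ is a smooth path in $\Diff_\mu(M)$. Given $t'<\min T$, choose a smooth $b:[0,\infty)\to[0,\min T)$ with $b(t)=t$ on $[0,t']$. The lift $\xi_{b(t)}\circ\eta_t$, $t\ge0$, equals $\tilde\eta_t$ on $[0,t']$ and has the same regularity and injectivity properties as $\eta_t$.
\end{remark}

\subsection{Weak solutions}

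\begin{corollary}
For the flow of Theorem \ref{flow}, define $u$ and $\rho$ almost everywhere by $u\circ\eta_t=\dot\eta_t$ and $\rho\circ\eta_t=2\dot f/f$. Then $u$ is bounded, $\rho\in L^\infty(\R;L^2(M))$, and
\[
\diver u=\rho,\qquad\rho_t+\diver(\rho u)-\tfrac12\rho^2=-2
\]
in the sense of distributions. Furthermore, $\int_M\rho^2d\mu=4\mu(M)$ whenever $Z_t$ is null. Thus $u$ is a global conservative weak solution of \eqref{EA}. If all $Z_t$ are null, then $u$ is continuous.
\end{corollary}

\begin{proof}
Boundedness and continuity of $u$ follow from the theorem. By \eqref{change}, $\int\rho^2d\mu=4\int_{M\setminus Z_t}\dot f^2d\mu$, while $\int_M\dot f^2d\mu=\mu(M)$. Let $\zeta\in C^\infty(M)$. Differentiating \eqref{change} in $t$ gives $\int(u\cdot\nabla\zeta+\rho\zeta)\,d\mu=0$. Next, $\int\zeta\rho\,d\mu=2\int(\zeta\circ\eta_t)f\dot f\,d\mu$ is a $C^1$ function of $t$. Since $\ddot f=-f$, its derivative at any time when $Z_t$ is null equals
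\[
\int_M\big(\rho\,u\cdot\nabla\zeta+(\tfrac12\rho^2-2)\zeta\big)\,d\mu .\qedhere
\]
\end{proof}

\section{Obstructions to smoother flows}\label{sharp}

\subsection{The singular points}
Given a lift on $[0,\pi]\times M$, write $A_0(x)$ for the differential of $\eta_t$ at $x$ at the time $t=T(x)$. It is singular for every $x$. For the lift of Theorem \ref{flow} its kernel is a line except at the points $p_i$.

\begin{proposition}
Let $\chi(M)\ne0$. If a lift on $[0,\pi]\times M$ is of class $C^{1,\alpha}$ and $\dim\ker A_0=1$ outside a finite set, then $\alpha\le2/n$.
\end{proposition}

\begin{proof}
The line field $\ker A_0$ has nonzero index at some point $p$. If $A_0(p)\ne0$, then the kernels near $p$ omit a fixed line, and the index would be zero. So $A_0(p)=0$ and $\varphi_t(p)=O(|t-T(p)|^{n\alpha})$. But $\varphi_t(p)$ vanishes to exactly second order.
\end{proof}

On surfaces no assumption on the rank is needed. We use the isochore Morse lemma \cite{CV}: near a nondegenerate extremum of a smooth function $T$ on a surface with area form $\mu$, there is a complex coordinate $z=x_1+ix_2$ in which $\mu=dx_1\wedge dx_2$ and $T=F(|z|^2)$, with $F$ smooth and $F'(0)\neq0$.

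\begin{theorem}\label{surfaces}
Let $n=2$ and let $\diver u_0$ be a Morse function. If $M$ has genus at least two, the geodesic has no smooth lift on $[0,\pi]\times M$. If $M$ is a sphere or a torus, it has a smooth periodic lift consisting of homeomorphisms.
\end{theorem}

\begin{proof}
\emph{Nonexistence.} Let $\eta$ be a smooth lift. At a regular point of $T$ the Hessian of $\varphi_{T(x)}$ is nonzero, so $A_0(x)\ne0$ by Lemma \ref{rank}. Hence $\ker A_0$ is a line field whose singular points, the zeros of $A_0$, are critical points of $T$. We show that each has index $+1$, which forces $\chi(M)\ge0$.

Use coordinates centred at such a point, and write $T=t_0+q+O(|x|^3)$, with $q$ a nondegenerate quadratic form. Expand
\[
D\eta_t(x)=A_0(x)+(t-T(x))A_1(x)+O\big((t-T(x))^2\big).
\]
The determinant is a positive multiple of $(t-T)^2$. At $x=0$ this shows that $A_1(0)$ is invertible, and after a linear change in the target $A_1(0)=I$. For $x$ near $0$ it then shows that $N=A_1^{-1}A_0$ has zero determinant and zero trace. Thus
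\[
N=\begin{pmatrix}a&b\\c&-a\end{pmatrix},\qquad a^2=-bc,
\]
and $N$ has an isolated zero at $0$.

If $dN(0)\ne0$, then $db(0)$ or $dc(0)$ is nonzero, say the former. Since $a$ vanishes on the curve $\{b=0\}$, we have $a=kb$ with $k$ smooth, and $c=-k^2b$. Then $N$ vanishes on this curve, which is impossible. Therefore $N=N_2+O(|x|^3)$, where $N_2$ has quadratic entries $a_2,b_2,c_2$ with $a_2^2=-b_2c_2$, and
\[
D\eta_{t_0}=N_2-qI+O(|x|^3).
\]
The rows of $N_2-qI$ must be gradients, so
\begin{equation}\label{curl}
\partial_1q=-\partial_1a_2-\partial_2c_2,\qquad\partial_2q=\partial_2a_2-\partial_1b_2 .
\end{equation}

If $b_2$ and $c_2$ are linearly dependent, then $N_2$ is a quadratic form times a constant nilpotent matrix. The same linear change in source and target makes $a_2=c_2=0$. Then $\partial_1q=0$, contrary to nondegeneracy. Otherwise unique factorization gives
\[
(a_2,b_2,c_2)=\pm(-v_1v_2,\ v_1^2,\ -v_2^2),
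\]
where $v=(v_1,v_2)=Lx$ and $L$ is an invertible matrix. Eliminating $q$ from \eqref{curl} yields $2\partial_1\partial_2a_2=\partial_1^2b_2-\partial_2^2c_2$, which is the identity $\det L=(\tr L)^2$. So $\det L>0$. The kernel of $N_2(x)$ is spanned by $Lx$, and on small circles it is uniformly close to $\ker A_0(x)$. The index is therefore $+1$.

\emph{Existence.} The torus is covered by Theorem \ref{flow}. On the sphere let $p_1$ and $p_2$ be a minimum and a maximum of $T$. In place of \eqref{model} use $Y_t=V=-z$ near these points, in isochore Morse coordinates. The indices add up to $2$, so $V$ extends with no further zeros. We have $VT\ne0$ on punctured discs about the $p_i$, and all level sets of $T$ are null. Proposition \ref{generic} thus gives (a) and (b) as before. Step 2, with $v=0$, then gives injective maps $\eta_t=m_{\psi_t}\circ P_t$, smooth outside the two points $(t_i,p_i)$.

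Near such a point $X_t=-\epsilon z$, and $f$, $\varphi$ and $\psi=\varphi+2\epsilon$ are smooth functions of $t$ and $u=|z|^2$. The map $P_t$ is radial, and \eqref{tau} becomes
\[
\int_0^{|P_t|^2}\psi\,du'=\int_0^u\varphi\,du'=u\int_0^1f(t,su)^2\,ds .
\]
Put $\bar f=\int_0^1f(t,su)\,ds$. Since $\partial_uf\ne0$, the variance $\int_0^1(f(t,su)-\bar f)^2ds$ equals $u^2k(t,u)^2$, with $k$ smooth and positive. The right side above is therefore $u|W|^2$, where $W=\bar f+iuk$. As $\psi>0$, solving for $|P_t|^2$ gives
\[
P_t(z)=z\,|W|\,\omega(t,u|W|^2)
\]
with $\omega$ smooth and positive. In particular $P$ is continuous.

The function $W$ lies in the closed upper half-plane and vanishes only at $(t_i,p_i)$. So $\arg W\in[0,\pi]$ is smooth away from that point. Let $\zeta(t,u)$ be a cutoff equal to $1$ near it, and put $R_t(z)=e^{i\zeta\arg W}z$, extended by the identity. Each $R_t$ is a homeomorphism which rotates the circles $|z|=\mathrm{const}$, and so preserves both $\mu$ and $\varphi_t$. Near the singular point,
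\[
P_t\circ R_t(z)=z\,W\,\omega(t,u|W|^2),
\]
which is smooth. Making this change at both points gives the required lift $\eta_t\circ R_t$.
\end{proof}

\subsection{Zero sets of positive measure}
No homeomorphism has a Jacobian that vanishes on an open set, in the sense of \eqref{change}. The last result shows that excluding open sets is not enough in Theorems \ref{single} and \ref{flow}. Its proof uses the packing argument of Wesler \cite{We}.

\begin{proposition}\label{cheese}
For every $\epsilon>0$ there is a geodesic \eqref{circle} and a time $t$ such that $Z_t$ is nowhere dense, $\mu(Z_t)<\epsilon$, and $\varphi_t$ is not the Jacobian of any Lipschitz homeomorphism.
\end{proposition}

\begin{proof}
Let $Q$ be a closed coordinate cube with $\mu(Q)<\epsilon$. Inductively choose open balls $B_j$ of radii $r_j$, with disjoint closures in the interior of $Q$, such that $\bigcup B_j$ is dense in $Q$ and $\sum r_j^{n-1}<\infty$. Take $f\in S^\infty$ whose zero set is $Z=Q\setminus\bigcup B_j$. It lies on a great circle through $1$.

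Suppose that a Lipschitz homeomorphism $\eta$ has Jacobian $f^2$ almost everywhere. By the area formula $\eta(Z)$ is null. Take a coordinate ball in $\eta(Q)$ centred at a point of $\eta(\partial B_1)$. It contains a family of parallel segments, of positive $(n-1)$-dimensional measure, that join $\eta(B_1)$ to the complement of $\eta(\overline B_1)$.

The sets $\eta(\overline B_j)$ have diameters $O(r_j)$. By the Borel--Cantelli lemma almost every segment meets only finitely many of them. By Fubini's theorem almost every segment meets $\eta(Z)$ in a set of length zero. A segment with both properties is covered by finitely many of the disjoint closed sets $\eta(\overline B_j)$. Being connected, it lies in $\eta(\overline B_1)$, a contradiction.
\end{proof}

\end{document}
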